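# Form cores and operator cores under domination of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirth, and later Lenz, Schmidt and Wirth, proved that a form core which is an ideal passes from a symmetric form to every symmetric form it dominates. We show that neither symmetry nor the domination inequality is needed. We identify the closure of the transferred ideal exactly and give a sharp bound on its codimension. Under domination we prove a pointwise estimate for differences of semigroups. We then prove a transfer theorem for *operator* cores, valid for arbitrary dominated $C_0$-semigroups on $L^p$. Its hypothesis is necessary on locally finite graphs, and an explicit example shows that essential self-adjointness of the dominating operator is not enough.

## 1. Introduction

### 1.1 Known results

The main theorem of [W] was published as Theorem 2.3 of [LSW2]. To my knowledge it is still the strongest abstract result of its kind.

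> **Theorem** (Wirth; Lenz–Schmidt–Wirth). Let $|\cdot|:\mathcal H\to L^2_+$ be a symmetrization (see §2). Let $\mathfrak a,\mathfrak b$ be closed symmetric forms on $\mathcal H$ and $L^2$. Suppose that $\mathfrak b$ generates a positive semigroup and dominates $\mathfrak a$. Let $D_{\mathfrak a}\subset D(\mathfrak a)$ and $D_{\mathfrak b}\subset D(\mathfrak b)$ be ideals with $D_{\mathfrak b}^+\cap|D(\mathfrak a)|\subset|D_{\mathfrak a}|$. If $D_{\mathfrak b}$ is a form core for $\mathfrak b$, then $D_{\mathfrak a}$ is a form core for $\mathfrak a$.

In [W], $L^2_+$ is presented abstractly as a self-dual isotone projection cone. The introduction of [LSW2] names two limitations: sectorial forms are not treated, and the method does not give stability of essential self-adjointness.

More is known for particular operators.

* Hundertmark and Simon [HS] proved a diamagnetic inequality for the difference of the Neumann and Dirichlet semigroups of magnetic Schrödinger operators on Euclidean domains.
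* Kato's method [K] derives essential self-adjointness from a Liouville property for nonnegative subsolutions. See [BMS] for manifolds and [S] for graphs. It needs test functions in the operator domain and a distributional Kato inequality for deficiency vectors. The abstract Kato inequality of [HSU] does not supply this, because it concerns only vectors in the domain of the generator.
* On graphs, essential self-adjointness is stable under nonnegative potentials for birth–death chains [IKMW], and under relatively bounded nonnegative potentials [M].

### 1.2 Setting

Let $(X,\mu)$ be a measure space and $1\le p<\infty$, with $\mu$ σ-finite if $p=1$. The space $L^p=L^p(X,\mu)$ is real, and $\mathbb K\in\{\mathbb R,\mathbb C\}$.

A *section space over $L^p$* is a Banach space $F$ over $\mathbb K$ which is an $L^\infty(X;\mathbb K)$-module and carries a pointwise inner product. By this we mean an $L^\infty$-sesquilinear Hermitian map $(f,g)\mapsto(f|g)$ into the measurable functions modulo null sets, such that $(f|f)\ge0$ and $|f|:=(f|f)^{1/2}$ satisfies $\|f\|=\||f|\|_p$. We also require

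$$\{f\in F:|f|\le g\}\ \text{ is weakly compact for every } g\in L^p_+.\tag{W}$$

Condition (W) is automatic if $F$ is reflexive. Examples of section spaces are $L^p(X;H)$ for a Hilbert space $H$, and the $L^p$-sections of a Hermitian bundle. For $p=1$, (W) follows from the case $p=2$ by multiplying by $\sqrt g$. Lemma 5 shows that the abstract setting of [W, LSW2] is also covered.

Gram matrices $((f_i|f_j))_{i,j}$ are positive semidefinite a.e., so the Cauchy–Schwarz and triangle inequalities hold pointwise. We say that $F$ has *rank at most $r$* if the Gram matrix of any $r+1$ elements is singular a.e. If $|v|\le c|f|$ for a constant $c$, we write $v\operatorname{sgn}f:=(v/|f|)f$, with $0/0=0$.

An *ideal* of a vector lattice $V$ is a subspace $J$ such that $v\in V$, $w\in J$ and $|v|\le|w|$ imply $v\in J$.

### 1.3 Results

**Theorem 1 (form cores without domination).** *Let $V\subset L^p$ and $U\subset F$ be continuously embedded reflexive Banach spaces. Assume that $V$ is a sublattice with $\||v|\|_V\le C\|v\|_V$, and that*

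* **(I1)** *$f\in U$ implies $|f|\in V$;*
* **(I2)** *$f\in U$, $v\in V$ and $0\le v\le|f|$ imply $v\operatorname{sgn}f\in U$.*

*For an ideal $J$ of $V$ put $U_J=\{f\in U:|f|\in J\}$. Then the closure $\bar J$ of $J$ in $V$ is an ideal, and the following hold.*

*(a) $\overline{U_J}=U_{\bar J}$. In particular, $U_J$ is dense in $U$ if and only if $|f|\in\bar J$ for all $f\in U$.*

*(b) If $F$ has rank at most $r$, then*
$$\dim_{\mathbb K}\big(U/\overline{U_J}\big)\le r\,\dim_{\mathbb R}\big(V/\bar J\big).$$

A real closed sectorial form $\mathfrak b$ generates a positive semigroup if and only if its domain is a sublattice and $\mathfrak b(v^+,v^-)\le0$ for all $v$ in it [O]. In that case $\mathfrak b(|v|,|v|)\le\mathfrak b(v,v)$, so $V=D(\mathfrak b)$ is admissible in Theorem 1. Domination of a form $\mathfrak a$ with domain $U$ by $\mathfrak b$ consists of (I1), (I2) and the inequality

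$$\operatorname{Re}\mathfrak a(f,v\operatorname{sgn}f)\ge\mathfrak b(|f|,v)\qquad(f\in U,\ v\in V,\ 0\le v\le|f|);\tag{D}$$

see [O, MVV, LSW1].

The hypotheses of the theorem in §1.1 give $U_{D_{\mathfrak b}}\subset D_{\mathfrak a}$. That theorem is therefore the case $\bar J=V$ of Theorem 1(a), and **symmetry and (D) can both be deleted from it**. Part (b) says that if the scalar problem has $d$ independent boundary values, then a problem of rank $r$ has at most $rd$. The earlier theorem is the case $d=0$.

When (D) does hold, it yields a quantitative statement. This extends the inequality of [HS] to all dominated pairs and all ideals.

**Theorem 2 (differences).** *Let $p=2$. Let $\mathfrak a,\mathfrak b$ be closed sectorial forms with domains $U,V$ and operators $A,B$. Assume that $e^{-tB}$ is positive and that (I1), (I2) and (D) hold. Let $J$ be any ideal of $V$, and let $A_0,B_0$ be the operators of the restrictions of the forms to $\overline{U_J}$ and $\bar J$. Then*
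$$|(e^{-tA}-e^{-tA_0})f|\le(e^{-tB}-e^{-tB_0})|f|\qquad(t>0,\ f\in F).$$

As usual, the semigroup of a form that is not densely defined is zero on the orthogonal complement of its domain.

The principal result concerns operator cores. It involves no forms, symmetry or locality.

**Theorem 3 (operator cores).** *Let $P_t=e^{-tA}$ be a $C_0$-semigroup on $F$. Let $Q_t=e^{-tB}$ be a positive $C_0$-semigroup on $L^p$ with $|P_tf|\le Q_t|f|$ for all $t$ and $f$. Let $\alpha$ exceed the growth bound of $(Q_t)$.*

*(a) For every $f\in F$ and every $0\le\varphi\in D(B)$ there is $u\in D(A)$ with*
$$|u|\le\varphi,\qquad|(A+\alpha)u-f|\le\big(|f|-(B+\alpha)\varphi\big)^+.$$

*(b) Let $J$ be an ideal of $L^p$ with the following Liouville property:*

**(L)** *If $0\le h\in L^{p'}$ and $\int h\,(B+\alpha)\varphi\,d\mu\le0$ for all $\varphi\in D(B)_+\cap J$, then $h=0$.*

*Then $\{u\in D(A):|u|\in J\}$ is an operator core for $A$. In particular, if $A$ is self-adjoint, it is essentially self-adjoint on this space.*

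*Condition (L) holds whenever $D(B)_+\cap J$ is dense in $D(B)_+$ in the graph norm.*

Nothing is assumed about $D(A)$. The elements of the core are constructed in part (a). That part is a vector-valued semigroup analogue of the Lewy–Stampacchia inequality for obstacle problems [LeSt, SV]. Section 6 gives applications.

One might hope to replace (L) by the assumption that $D(B)\cap J$ is an operator core for $B$. This is not possible. For a connected locally finite graph with symmetric edge weights $\beta$ and vertex measure $m$, put
$$Lf(x)=\frac1{m(x)}\sum_y\beta(x,y)\big(f(x)-f(y)\big).$$
Let $B$ be the Friedrichs extension of $L|_{C_c(X)}$ in $\ell^2(X,m)$, and take $J=C_c(X)$ and $\alpha=1$.

**Theorem 4 (sharpness).** *(a) On every such graph the following are equivalent:*

1. *(L) holds.*
2. *For every $C_0$-semigroup $e^{-tA}$ dominated by $e^{-tB}$, the finitely supported elements of $D(A)$ form a core for $A$.*
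3. *$L+W$ is essentially self-adjoint on $C_c(X)$ for every $W:X\to[0,\infty)$.*

*(b) There is a graph of combinatorial degree at most four on which $L$ is essentially self-adjoint on $C_c(X)$, but $L+W$ is not, for some $W\ge0$. On the same graph, a magnetic Laplacian with no potential also fails to be essentially self-adjoint.*

## 2. Symmetrizations

Let $\mathcal K_+$ be a self-dual cone in a real Hilbert space $\mathcal K$, and let $\mathcal H$ be a Hilbert space. A *symmetrization* is a map $S:\mathcal H\to\mathcal K_+$ with two properties.

* $|\langle f,g\rangle|\le\langle Sf,Sg\rangle$, with equality if $f=g$.
* For all $f\in\mathcal H$ and $v\in\mathcal K_+$ there is $g$ with $Sg=v$ which is *paired* with $f$, meaning $\langle f,g\rangle=\langle Sf,Sg\rangle$.

We use three elementary facts from [W, §2.2]. First, $S(cf)=|c|Sf$. Second, $S(f+g)\le Sf+Sg$. Third, $S(f-g)=Sf-Sg$ if $f,g$ are paired and $Sg\le Sf$. Consequently, if $Sf=v+w$ with $v,w\ge0$, then $f=f'+f''$ with $Sf'=v$ and $Sf''=w$.

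**Lemma 5.** *If a symmetrization exists, then $(\mathcal K,\mathcal K_+)$ is unitarily isomorphic to some $(L^2,L^2_+)$, and $\mathcal H$ is a section space with $|f|=Sf$. If $f,g$ are paired and $|g|\le|f|$, then $g=|g|\operatorname{sgn}f$.*

In particular, the isotone projection hypothesis in [W] is redundant.

*Proof.* Let $x=x_+-x_-$ be the Moreau decomposition of $x\in\mathcal K$, so $x_\pm\ge0$ and $x_+\perp x_-$. Suppose $y\ge0$ and $y\ge x$. Choose $f$ with
$$Sf=y+x_-=(y-x)+x_+ .$$
Split $f=f_1+f_2=f_3+f_4$ with $Sf_1=y$, $Sf_2=x_-$, $Sf_3=y-x$ and $Sf_4=x_+$. Put $g=f_4-f_2=f_1-f_3$.

Then $0\le Sg\le x_++x_-$. These two vectors have the same norm, because $f_2\perp f_4$. They are therefore equal, since $0\le s\le s'$ implies $\|s'\|^2\ge\|s\|^2+\|s'-s\|^2$. Hence
$$x_++x_-=S(f_1-f_3)\le2y-x,$$
that is, $x_+\le y$.

Thus $x_+=x\vee0$. It follows that $\mathcal K$ is a Banach lattice in which disjoint vectors are orthogonal. By the representation theorem for abstract $L^p$-spaces [LT, Theorem 1.b.2], it is an $L^2$-space. Write $|f|=Sf$.

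For measurable $Y$ let $\mathcal H_Y=\{f:|f|=0\text{ off }Y\}$. The subspaces $\mathcal H_Y$ and $\mathcal H_{X\setminus Y}$ are orthogonal. By the splitting property their sum is $\mathcal H$, and the projection $E(Y)$ onto $\mathcal H_Y$ satisfies $\langle E(Y)f,f\rangle=\int_Y|f|^2$. So $E$ is a projection-valued measure.

Define $\theta f=(\int\theta\,dE)f$ for $\theta\in L^\infty$. By polarization, the measure $Y\mapsto\langle E(Y)f,g\rangle$ has a density $(f|g)\in L^1$. This is the required pointwise inner product.

If $f,g$ are paired, then $(f|g)=|f||g|$ a.e. Expanding $\big|g-|g|\operatorname{sgn}f\big|^2$ gives the last claim. ∎

## 3. Proof of Theorem 1

We repeatedly use the following consequence of reflexivity.

**(R)** A bounded sequence in $V$ that converges in $L^p$ converges weakly in $V$ to the same limit. The same holds for $U\subset F$.

**Step 1: $\bar J$ is an ideal.** Let $v\in\bar J$ and $w\in V$ with $0\le w\le|v|$. Choose $d_n\in J$ with $d_n\to v$ in $V$. Following [W], truncate: put $w_n=w\wedge|d_n|$. Then
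$$w_n\in J,\qquad0\le w_n\le w,\qquad\sup_n\|w_n\|_V<\infty,\qquad w_n\to w\text{ in }L^p.\tag{1}$$
By (R), $w\in\bar J$. Splitting a general $w$ into positive and negative parts shows that $\bar J$ is an ideal. By (I1) and the triangle inequality, $U_J$ and $U_{\bar J}$ are subspaces.

**Step 2: $U_{\bar J}\subset\overline{U_J}$.** Fix $f\in U_{\bar J}$. The space
$$Z=\{v\in V:|v|\le c|f|\text{ for some }c\},\qquad\|v\|_Z=\|v\|_V+\big\|v/|f|\big\|_\infty,$$
is a Banach space. Applying (I2) to $v^\pm/c$ shows that the real-linear map $v\mapsto v\operatorname{sgn}f$ sends $Z$ into $U$. Its graph is closed, because $\|v\operatorname{sgn}f\|_F=\|v\|_p$. So it is bounded.

Take $w_n$ as in (1) for $v=w=|f|$. This sequence is bounded in $Z$. Hence the elements $w_n\operatorname{sgn}f\in U_J$ are bounded in $U$. They converge to $f$ in $F$, so $f\in\overline{U_J}$ by (R).

**Step 3: $\overline{U_J}\subset U_{\bar J}$.** By (R), the sets $\{f\in\overline{U_J}:\||f|\|_V\le k\}$, $k\in\mathbb N$, are closed. By (I1) they cover $\overline{U_J}$. By Baire's theorem, one of them contains a nonempty relatively open set $O$.

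For $f\in O$ choose $f_n\in U_J\cap O$ with $f_n\to f$. The functions $|f_n|\in J$ are bounded in $V$ and converge to $|f|$ in $L^p$, so $|f|\in\bar J$. Thus the subspace $U_{\bar J}$ of $\overline{U_J}$ has nonempty interior, and it equals $\overline{U_J}$. This proves (a).

**Step 4: the codimension.** Suppose $d=\dim V/\bar J<\infty$. The quotient is a vector lattice, and the quotient map $q$ is a lattice homomorphism.

The quotient is Archimedean. Indeed, let $v,w\in V_+$ satisfy $nq(v)\le q(w)$ for all $n$. Then the functions $(v-w/n)^+$ lie in $\bar J$, are bounded in $V$, and tend to $v$ in $L^p$. So $q(v)=0$.

A $d$-dimensional Archimedean vector lattice is lattice isomorphic to $\mathbb R^d$ (Yudin's theorem, see [LZ, §26]). Hence there are linear lattice homomorphisms $\tau_1,\dots,\tau_d:V\to\mathbb R$ with $\bigcap_j\ker\tau_j=\bar J$. Each $s_j(f)=\tau_j(|f|)$ is a seminorm on $U$, and (a) gives
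$$\overline{U_J}=\bigcap_{j=1}^d\ker s_j .$$
It suffices to show that each $\ker s_j$ has codimension at most $r$.

Let $f_0,\dots,f_r\in U$. Put $\Gamma=\{c\in\mathbb K^{r+1}:\max_i|c_i|=1\}$ and $f_c=\sum_ic_if_i$. Let $N$ be a finite $\varepsilon$-net of $\Gamma$ in the maximum norm. At almost every point the Gram matrix defines a seminorm on $\mathbb K^{r+1}$ that vanishes somewhere on $\Gamma$. Therefore
$$\bigwedge_{c\in N}|f_c|\le\varepsilon\sum_i|f_i|\quad\text{a.e.}$$
Applying $\tau_j$ gives $\min_{c\in N}s_j(f_c)\le\varepsilon\sum_is_j(f_i)$. The function $c\mapsto s_j(f_c)$ is continuous on the compact set $\Gamma$, and $\varepsilon$ is arbitrary. So it has a zero. Thus any $r+1$ vectors are linearly dependent modulo $\ker s_j$. ∎

**Remark.** Let $J$ consist of the compactly supported elements of $V$.

* Equality holds in (b) for $V=H^1(0,1)$ and $U=H^1((0,1);\mathbb K^r)$.
* (I1) cannot be omitted: take $V=H_0^1(0,1)$ and $U=H^1(0,1)$. Then $J$ is dense and $U_J$ is not.
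* (I2) cannot be omitted: take $V=H^1(\mathbb R)$ and $U=\{f:e^{|\xi|}\hat f\in L^2\}$. Then $J$ is dense and $U_J=\{0\}$.

## 4. Proof of Theorem 2

Take $\alpha$ so large that $\mathfrak a_\alpha=\mathfrak a+\alpha$ and $\mathfrak b_\alpha=\mathfrak b+\alpha$ are coercive. Since $\mathfrak b_\alpha(z,z^+)\ge\mathfrak b_\alpha(z^+,z^+)$, we have
$$z\in V,\quad\mathfrak b_\alpha(z,z^+)\le0\quad\Longrightarrow\quad z\le0.\tag{2}$$

**Comparison principle.** *Let $I\in\{V,\bar J\}$, $u\in U$, $k\in V_+$ and $f\in F$. Suppose that*

* *$\mathfrak a_\alpha(u,g)=\langle f,g\rangle$ for all $g\in U_I$;*
* *$\mathfrak b_\alpha(k,v)=\langle|f|,v\rangle$ for all $v\in I$;*
* *$(|u|-k)^+\in I$.*

*Then $|u|\le k$.*

To see this, put $v=(|u|-k)^+$. Then $v\le|u|$, so $v\operatorname{sgn}u\in U_I$. By (D),
$$\mathfrak b_\alpha(|u|,v)\le\operatorname{Re}\mathfrak a_\alpha(u,v\operatorname{sgn}u)\le\langle|f|,v\rangle=\mathfrak b_\alpha(k,v).$$
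Now apply (2) to $z=|u|-k$.

Let $R,R_0,G,G_0$ be the Lax–Milgram solution operators of $\mathfrak a_\alpha$ on $U$ and $\overline{U_J}$, and of $\mathfrak b_\alpha$ on $V$ and $\bar J$. By Theorem 1, $\overline{U_J}=U_{\bar J}$. By (2), $G$ and $G_0$ are positive. The comparison principle gives
$$|Rf|\le G|f|,\qquad|R_0f|\le G_0|f|.$$

Next put $u=(R-R_0)f$ and $k=(G-G_0)|f|$. Then $\mathfrak a_\alpha(u,\cdot)$ vanishes on $U_{\bar J}$, and $\mathfrak b_\alpha(k,\cdot)$ vanishes on $\bar J$. Since $k^-\le G_0|f|$, we have $k^-\in\bar J$. So (2), applied to $-k$, gives $k\ge0$. Also $(|u|-k)^+\le2G_0|f|$, so this function lies in $\bar J$. The comparison principle with right-hand side zero gives
$$|(R-R_0)f|\le(G-G_0)|f|.$$

Estimate each term of $R^n-R_0^n=\sum_{j=0}^{n-1}R^j(R-R_0)R_0^{n-1-j}$ by these three inequalities. This yields
$$|(R^n-R_0^n)f|\le(G^n-G_0^n)|f|.$$
Take $\alpha=n/t$, multiply by $\alpha^n$, and let $n\to\infty$. Euler's formula for the four semigroups gives the theorem. ∎

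## 5. Proof of Theorem 3

### Radial truncation

For $\psi\in L^p_+$ define $\Pi_\psi:F\to F$ by $\Pi_\psi w=(|w|\wedge\psi)\operatorname{sgn}w$. Then
$$|\Pi_\psi w|\le\psi,\qquad|w-\Pi_\psi w|=(|w|-\psi)^+,\qquad|\Pi_\psi w-\Pi_\psi z|\le|w-z|.\tag{3}$$
The first two statements are immediate. For the third, write $\Pi_\psi w=\theta w$ and $\Pi_\psi z=\eta z$ with $0\le\theta,\eta\le1$. Then
$$\begin{aligned}|\theta w-\eta z|^2&=\big(|w|\wedge\psi-|z|\wedge\psi\big)^2+2\theta\eta\big(|w||z|-\operatorname{Re}(w|z)\big)\\&\le\big(|w|-|z|\big)^2+2\big(|w||z|-\operatorname{Re}(w|z)\big)=|w-z|^2.\end{aligned}$$

### Part (a)

Replace $A,B$ by $A+\alpha,B+\alpha$. We may then assume that $\alpha=0$ and that $\|P_t\|\le\|Q_t\|\le Me^{-\delta t}$ with $\delta>0$. In particular, $A^{-1}$ is bounded. Put $\rho=(|f|-B\varphi)^+$.

**Step 1: an obstacle problem in discrete time.** Fix $t>0$ and define
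$$Tw=\Pi_\varphi(P_tw+tf).$$
By (3) and domination, $|Tw-Tz|\le Q_t|w-z|$. Iterating gives $|T^nw-T^nz|\le Q_{nt}|w-z|$. So some power of $T$ is a strict contraction of $F$, and $T$ has a fixed point $u_t$. It satisfies $|u_t|\le\varphi$.

**Step 2: the residual.** Put $g_t=(u_t-P_tu_t)/t$ and $w=P_tu_t+tf$. Then $t(f-g_t)=w-\Pi_\varphi w$ and $|w|\le Q_t\varphi+t|f|$. By (3),
$$|g_t-f|\le\rho_t:=\Big(|f|-\frac{\varphi-Q_t\varphi}{t}\Big)^+.$$
Since $\varphi\in D(B)$, we have $\rho_t\to\rho$ in $L^p$ as $t\downarrow0$. By (3) again,
$$\|(g_t-f)-\Pi_\rho(g_t-f)\|\le\|(\rho_t-\rho)^+\|_p\to0.$$

**Step 3: the limit.** Apply (W) and the Eberlein–Šmulian theorem to $u_t$ and to $\Pi_\rho(g_t-f)$. We obtain $t_n\downarrow0$ and $u,g\in F$ with
$$u_{t_n}\rightharpoonup u,\qquad g_{t_n}\rightharpoonup g,\qquad|u|\le\varphi,\qquad|g-f|\le\rho.$$

It remains to show that $u\in D(A)$ and $Au=g$. The identity $A^{-1}(1-P_t)=\int_0^tP_s\,ds$ holds strongly. It gives $\|(1-P_s)A^{-1}\|\le Ms$, and hence
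$$\|A^{-2}g_t-A^{-1}u_t\|=\Big\|\frac1t\int_0^t(P_s-1)A^{-1}u_t\,ds\Big\|\le Mt\|\varphi\|_p.$$
Passing to weak limits gives $A^{-2}g=A^{-1}u$. Thus $u=A^{-1}g$, which proves (a).

### Part (b)

Consider the convex cone
$$\mathcal C=\{(B+\alpha)\varphi-w:\ \varphi\in D(B)_+\cap J,\ w\in L^p_+\}.$$
Suppose $h\in L^{p'}$ defines a functional that is nonpositive on $\mathcal C$. Taking $\varphi=0$ shows that $h\ge0$. Taking $w=0$ and using (L) shows that $h=0$. By the Hahn–Banach theorem, $\mathcal C$ is dense in $L^p$.

Given $f\in F$ and $\varepsilon>0$, choose $\varphi,w$ as above with $\big\||f|-(B+\alpha)\varphi+w\big\|_p<\varepsilon$. Since $w\ge0$, this implies
$$\big\|\big(|f|-(B+\alpha)\varphi\big)^+\big\|_p<\varepsilon.$$
Part (a) gives $u\in D(A)$ with $\|(A+\alpha)u-f\|<\varepsilon$ and $|u|\le\varphi$. In particular, $|u|\in J$.

So $A+\alpha$ maps the subspace $\{u\in D(A):|u|\in J\}$ onto a dense subspace of $F$. Since $A+\alpha$ has a bounded inverse, this subspace is a core.

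Finally, suppose that $D(B)_+\cap J$ is graph-dense in $D(B)_+$. Then the inequality in (L) extends to $\varphi=(B+\alpha)^{-1}v$ for every $v\in L^p_+$. Hence $\int hv\le0$ for all such $v$, and $h=0$. ∎

## 6. Applications of Theorem 3

**Corollary 6.** *Let $Q_t$ be one of the following semigroups on $L^p$:*

1. *a weakly continuous convolution semigroup of probability measures on $\mathbb R^n$, with $1\le p<\infty$;*
2. *the heat semigroup of a complete Riemannian manifold, with $1<p<\infty$.*

*If a $C_0$-semigroup on a section space satisfies $|e^{-tA}f|\le e^{ct}Q_t|f|$, then the bounded, compactly supported elements of $D(A)$ form a core for $A$.*

*Proof.* Shifting $A$, we may assume $c=0$. We check (L) for $J=L_c^\infty$ and $\alpha=1$.

In the first case, $B$ commutes with mollification, and $W^{2,p}\subset D(B)$ continuously by the Lévy–Khintchine formula. Mollifying and then cutting off shows that $C_c^\infty(\mathbb R^n)_+$ is graph-dense in $D(B)_+$.

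In the second case we use the theorem of [PVV]: on a complete manifold, if $v\in L^q$ with $1<q<\infty$ and $(1-\Delta)v\ge0$ in the sense of distributions, then $v\ge0$. Apply it to $v=-h$. ∎

By subordination, the first case includes the fractional powers $((-i\nabla-a)^2+W)^s$ for $0<s\le1$, with real $a\in L^2_{\rm loc}$ and $0\le W\in L^1_{\rm loc}$.

The next corollary is the operator counterpart of the Euclidean application in [W]. The coefficients may be arbitrarily singular at $\partial\Omega$. For $\Omega=\mathbb R^n$ it is the Leinfelder–Simader theorem [LS], which we use for the local step.

**Corollary 7.** *Let $\Omega\subset\mathbb R^n$ be open and nonempty, and suppose that $-\Delta$ is essentially self-adjoint on $C_c^\infty(\Omega)$. Let $a\in L^4_{\rm loc}(\Omega;\mathbb R^n)$ with $\operatorname{div}a\in L^2_{\rm loc}(\Omega)$, and let $0\le W\in L^2_{\rm loc}(\Omega)$. Then $\tau=(-i\nabla-a)^2+W$ is essentially self-adjoint on $C_c^\infty(\Omega)$.*

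*Proof.* Let $B$ be the closure of $-\Delta|_{C_c^\infty(\Omega)}$. We first verify (L) for $J=L_c^\infty(\Omega)$ and $\alpha=1$.

Let $G>0$ be the kernel of $(1-\Delta)^{-1}$ on $\mathbb R^n$. Fix a smooth $T:[0,\infty)\to[0,1]$ with $T=0$ near $0$ and $T=1$ on $[1/2,\infty)$. We use two facts from [AH].

* *Capacity duality* (Theorem 2.2.7). Let $K$ be compact, and suppose no nonzero measure $\nu\ge0$ on $K$ has $G*\nu\in L^2$. Then there are Schwartz functions $\psi_j$ with $\psi_j\ge1$ on $K$ and $\|\psi_j\|_{H^2}\to0$.
* *Smooth truncation* (Theorem 3.3.3). For $v\in L^2_+$ one has $\|T(G*v)\|_{H^2}\le C\|v\|_2$.

Let $0\le\varphi\in C_c^\infty(\mathbb R^n)$ and $K=\operatorname{supp}\varphi\setminus\Omega$. No measure $\nu$ as above exists on $K$. Otherwise $G*\nu$ would be a nonzero $L^2$-solution of $(1-\Delta)v=0$ in $\Omega$, contradicting essential self-adjointness.

Put $\eta_j=T\big(G*|(1-\Delta)\psi_j|\big)$. Since $G*|(1-\Delta)\psi_j|\ge\psi_j$, we have $\eta_j=1$ near $K$. Also $\eta_j\to0$ in $H^2$. Hence the functions $\varphi(1-\eta_j)$ lie in $D(B)_+\cap J$ and converge to $\varphi$ in $H^2(\mathbb R^n)$.

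Let $h$ be as in (L), extended by zero. It follows that $\int h(1-\Delta)\varphi\le0$. By density this holds for all $\varphi\in H^2(\mathbb R^n)_+$. Taking $\varphi=G*h$ gives $h=0$, so (L) holds.

Let $A$ be the operator of the form $\|(\nabla-ia)u\|^2+\|W^{1/2}u\|^2$ on its maximal domain in $L^2(\Omega)$. It extends $\tau|_{C_c^\infty(\Omega)}$. Its semigroup is dominated by the Neumann heat semigroup [HS], which equals $e^{-tB}$ by hypothesis. By Theorem 3, the compactly supported elements of $D(A)$ form a core.

Let $u$ be such an element. Choose nonnegative $\eta,\chi\in C_c^\infty(\Omega)$ with $\eta=1$ near $\operatorname{supp}u$ and $\chi=1$ near $\operatorname{supp}\eta$. Let $\tilde A$ be the corresponding operator on $\mathbb R^n$ with coefficients $\chi a$ and $\chi W$. Then $u\in D(\tilde A)$, by locality of the forms. By [LS] there are $u_k\in C_c^\infty(\mathbb R^n)$ converging to $u$ in the graph norm of $\tilde A$, and hence in its form norm. Then $\eta u_k\to u$ in $L^2$, and
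$$\tau(\eta u_k)=\eta\tilde Au_k-2\nabla\eta\cdot(\nabla-i\chi a)u_k-(\Delta\eta)u_k$$
converges in $L^2$. So $u$ lies in the domain of the closure of $\tau|_{C_c^\infty(\Omega)}$. That closure therefore equals $A$. ∎

## 7. Proof of Theorem 4

We use two standard facts about nonnegative magnetic Schrödinger operators on locally finite graphs; see [S]. The adjoint of the restriction to $C_c(X)$ is the same difference operator on its maximal domain in $\ell^2$. Every element of the domain of the closure is a form-norm limit of elements of $C_c(X)$, and so has finite energy.

### Part (a)

The implication 1⇒2 is Theorem 3. For 2⇒3, take $A$ to be the Friedrichs extension of $L+W$, whose semigroup is dominated by $e^{-tB}$.

For 3⇒1, let $h$ be as in (L). This means that $0\le h\in\ell^2$ and $(L+1)h\le0$ pointwise. Fix a vertex $o$ and put $w=(B+1)^{-1}1_{\{o\}}$. By connectedness, $w>0$ everywhere. Define
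$$k=h+w,\qquad W=-\frac{(L+1)h}{k}\ge0.$$
Then $(L+W+1)k=1_{\{o\}}$. By statement 3, $k$ lies in the domain of the closure of $(L+W)|_{C_c(X)}$. Since $W\ge0$, it lies in the form domain $V$ of $B$. Hence $h=k-w\in V$.

Choose $\psi_j\in C_c(X)$ with $\psi_j\to h$ in $V$. By (R), $|\psi_j|\rightharpoonup h$ in $V$. Therefore
$$\|h\|_V^2=\lim_j\sum_xm(x)\,(L+1)h(x)\,|\psi_j(x)|\le0,$$
and $h=0$.

### Part (b)

Take vertices $x_n,y_n$ for $n\ge0$. The edge weights and the measure are
$$\beta(x_n,x_{n+1})=6,\quad\beta(x_n,y_n)=2,\quad\beta(y_n,x_{n+1})=1,\qquad m(x_n)=8^{-n},\quad m(y_n)=1.$$
There are no other edges, so the graph is a chain of triangles.

**$L$ is essentially self-adjoint.** Suppose $(L+1)h=0$, and write $h_n=h(x_n)$. The equation at $y_n$ gives $h(y_n)=(2h_n+h_{n+1})/4$. Substituting this into the equations at the $x_n$ gives
$$8h_0=\tfrac{13}2h_1,\qquad\big(\tfrac{55}4+8^{-n}\big)h_n=\tfrac{13}2(h_{n-1}+h_{n+1})\quad(n\ge1).$$
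If $h_0=0$, then $h=0$. Otherwise normalize $h_0=1$. Since $8>13/2$ and $55/4>13$, induction shows that $(h_n)$ is increasing. Hence $h(y_n)\ge3/4$ for all $n$, and $h\notin\ell^2$. So $(L+1)h=0$ has no nonzero solution in $\ell^2$, and $L$ is essentially self-adjoint.

**A potential.** Put
$$W(x_n)=4\cdot2^n,\quad W(y_n)=4^{n+1}-3,\qquad k(x_n)=2^n,\quad k(y_n)=2^{-n}.$$
Then $W\ge0$ and $k\in\ell^2$. For $n\ge1$,
$$Lk(x_n)=8^n\big(15\cdot2^n-6\cdot2^{n-1}-6\cdot2^{n+1}-2\cdot2^{-n}-2^{1-n}\big)=-4\cdot4^n.$$
For $n\ge0$,
$$Lk(y_n)=3\cdot2^{-n}-4\cdot2^n.$$
Thus $(L+W)k$ vanishes off $x_0$, and $k$ lies in the maximal domain. But $\sum_n|k(x_{n+1})-k(x_n)|^2=\infty$, so $k$ is not in the domain of the closure. Hence $L+W$ is not essentially self-adjoint.

**A magnetic field.** Let $\sigma=-1$ on the edges $\{y_n,x_{n+1}\}$ and $\sigma=1$ on all other edges. This puts flux $\pi$ through each triangle. The magnetic Laplacian is
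$$L_\sigma f(x)=\frac1{m(x)}\sum_y\beta(x,y)\big(f(x)-\sigma(x,y)f(y)\big).$$
Put $k(x_n)=2^n$ and $k(y_n)=0$. Then $L_\sigma k(y_n)=-2\cdot2^n+2^{n+1}=0$ for all $n$. For $n\ge1$ we have $L_\sigma k(x_n)=8^n\cdot2^n(15-3-12)=0$. Again $k$ lies in the maximal domain and has infinite energy. So $L_\sigma$ is not essentially self-adjoint. ∎

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[BMS] M. Braverman, O. Milatovic, M. Shubin, Essential self-adjointness of Schrödinger-type operators on manifolds, *Russian Math. Surveys* 57 (2002), 641–692.

[HS] D. Hundertmark, B. Simon, A diamagnetic inequality for semigroup differences, *J. Reine Angew. Math.* 571 (2004), 107–130.

[HSU] H. Hess, R. Schrader, D. A. Uhlenbrock, Domination of semigroups and generalization of Kato's inequality, *Duke Math. J.* 44 (1977), 893–904.

[IKMW] A. Inoue, S. Ku, J. Masamune, R. K. Wojciechowski, Essential self-adjointness of the Laplacian on weighted graphs: harmonic functions, stability, characterizations and capacity, arXiv:2404.12531.

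[K] T. Kato, Schrödinger operators with singular potentials, *Israel J. Math.* 13 (1972), 135–148.

[LeSt] H. Lewy, G. Stampacchia, On the smoothness of superharmonics which solve a minimum problem, *J. Analyse Math.* 23 (1970), 227–236.

[LS] H. Leinfelder, C. G. Simader, Schrödinger operators with singular magnetic vector potentials, *Math. Z.* 176 (1981), 1–19.

[LSW1] D. Lenz, M. Schmidt, M. Wirth, Domination of quadratic forms, arXiv:1711.07225.

[LSW2] D. Lenz, M. Schmidt, M. Wirth, Uniqueness of form extensions and domination of semigroups, *J. Funct. Anal.* 280 (2021), 108848.

[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[LZ] W. A. J. Luxemburg, A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.

[M] O. Milatovic, On two properties of positively perturbed discrete Schrödinger operators, arXiv:2503.10867.

[MVV] A. Manavi, H. Vogt, J. Voigt, Domination of semigroups associated with sectorial forms, *J. Operator Theory* 54 (2005), 9–25.

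[O] E. M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, *Potential Anal.* 5 (1996), 611–625.

[PVV] S. Pigola, D. Valtorta, G. Veronelli, Approximation, regularity and positivity preservation on Riemannian manifolds, *Nonlinear Anal.* 245 (2024).

[S] M. Schmidt, On the existence and uniqueness of self-adjoint realizations of discrete (magnetic) Schrödinger operators, arXiv:1805.08446.

[SV] R. Servadei, E. Valdinoci, Lewy–Stampacchia type estimates for variational inequalities driven by (non)local operators, *Rev. Mat. Iberoam.* 29 (2013), 1091–1126.

[W] M. Wirth, Uniqueness of form extensions and domination of semigroups, arXiv:1604.05114.
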